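\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb, amsfonts}

\newtheorem{thmintro}{Theorem}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Spaces}{\mathbf{sPre}(\Sm_k)}
\newcommand{\Ho}{\operatorname{ho}_{\A^1}\Spaces}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\pagestyle{plain}
\title{Units and desuspensions of $S^1 \wedge (\proj^1_k - \{0,1,\infty\})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the fact that the units of $k[t,t^{-1}]$ are monomials to give a short proof of Wickelgren's theorem that the purity equivalence between the simplicial suspensions of $\G_m \vee \G_m$ and $\proj^1_k - \{0,1,\infty\}$ is not the suspension of a map. The proof works over every field, and for every equivalence between these suspensions.
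\end{abstract}
\maketitle

\section{Introduction}

The curve $\proj^1 - \{0,1,\infty\}$ parametrizes pairs of units whose sum is $1$. In the $\A^1$-homotopy theory of Morel and Voevodsky \cite{MV}, purity identifies its simplicial suspension with that of $\G_m \vee \G_m$. Wickelgren \cite[Theorem 1]{W} proved that, over a number field not containing $\sqrt{2}$, this identification is not induced by any map $\G_m \vee \G_m \to \proj^1 - \{0,1,\infty\}$. Her proof computes the \'etale realization of the wedge and the effect of purity on \'etale cohomology. It then compares Galois actions on nilpotent quotients of fundamental groups, using results of Anderson, Coleman and Ihara.

This paper deduces the theorem from the equality
\begin{equation}\label{units}
k[t,t^{-1}]^{\times} = \{ a t^m : a \in k^{\times},\ m \in \Z \},
\end{equation}
used twice. Since two nonconstant monomials cannot sum to $1$, every map from $\G_m$ to $\proj^1 - \{0,1,\infty\}$ is constant. Since nonconstant monomials exist, the suspension of $\G_m$ is not contractible. No realization functor, fundamental group or Galois cohomology is needed, and nothing about the purity map is used except that it is invertible.

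The passage from \eqref{units} to the homotopy category rests on two ideas of Morel and Voevodsky: $\A^1$-rigid schemes are $\A^1$-local \cite[\S 3, Example 2.4]{MV}, and so is the classifying space for line bundles \cite[\S 4, Proposition 3.8]{MV}. Asok and Morel use rigidity to classify curves up to $\A^1$-weak equivalence \cite[\S 2.1]{AM}, and the rigidity of open subschemes of $\G_m$ is recorded in \cite[\S 4.1]{AO}. We include proofs of the cases we need. Our contribution is the observation that these standard facts suffice for the desuspension problem. They do not recover Wickelgren's statement about the Galois action itself \cite[Lemma 4.1]{W}.

We now fix notation and state the result. Let $k$ be a field, let $\Sm_k$ be the category of smooth $k$-schemes of finite type, and write $\ast = \Spec k$. Give $\Sm_k$ the Nisnevich or the \'etale topology; everything below applies to both. As in \cite{W}, $\Ho$ is the homotopy category of simplicial presheaves on $\Sm_k$ for the $\A^1$-local projective model structure. We write $[-,-]$ for its sets of morphisms, $S$ for unreduced suspension, and $\Sigma = S^1 \wedge -$ for reduced suspension. Put
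$$X = \proj^1_k - \{0,1,\infty\}.$$
For a choice of base point of $X$, let $\wp: \Sigma(\G_m \vee \G_m) \to \Sigma X$ be the isomorphism given by purity.

\begin{thmintro}\label{intro_thm}
Let $k$ be any field, and let $\rho: \G_m \vee \G_m \to X$ be a morphism in $\Ho$. Then $S\rho$ has no left inverse. In particular, $\Sigma\rho \neq \wp$ for every choice of base point.
\end{thmintro}

For a number field not containing $\sqrt{2}$, the last assertion is \cite[Theorem 1]{W}. Section \ref{sec_stacks} supplies two fibrant objects, and Section \ref{sec_suspension} recalls $\wp$ and treats the suspension of $\G_m$. Theorem \ref{intro_thm} appears, with its proof, as Theorem \ref{main}.

\section{$\A^1$-invariant stacks}\label{sec_stacks}

The model structure on $\Spaces$ is the left Bousfield localization of the sectionwise projective structure at the hypercovers and the projections $U \times \A^1 \to U$. It is simplicial, and representable presheaves are cofibrant. If $A$ is cofibrant and $F$ is fibrant, then $[A,F]$ is the set of simplicial homotopy classes of maps $A \to F$. A presheaf $F$ is fibrant exactly when it is sectionwise Kan, satisfies descent for hypercovers, and sends each projection $U \times \A^1 \to U$ to a weak equivalence; see \cite[Theorem 1.3]{DHI} and \cite[Proposition 3.4.1]{Hirschhorn}.

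We regard a presheaf of groupoids as a simplicial presheaf by taking nerves. It is then sectionwise Kan, with no homotopy above degree $1$. Such a presheaf is a stack exactly when it satisfies \v{C}ech descent \cite[Theorem 1.1]{Hollander}, and \v{C}ech descent implies descent for hypercovers when the homotopy groups of the sections vanish above a fixed degree \cite[Corollaries A.8 and A.9]{DHI}. Nisnevich covers are \'etale covers, so in both topologies we have the following criterion.
\begin{equation}\label{criterion}
\parbox{0.82\textwidth}{An \'etale stack in groupoids $F$ is fibrant if $F(U) \to F(U \times \A^1)$ is an equivalence for every $U$ in $\Sm_k$.}
\end{equation}

Let $\calP(U)$ be the groupoid of line bundles on $U$, with pullback made strictly functorial in the usual way \cite[Theorem 1.2]{Hollander}. By faithfully flat descent, $\calP$ is an \'etale stack. The scheme $X$ is an \'etale sheaf of sets, and hence also a stack.

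\begin{pr}\label{fibrant}
Both $X$ and $\calP$ are fibrant.
\end{pr}

\begin{proof}
We check \eqref{criterion}. A smooth $k$-scheme $U$ is reduced, so $\calO(U \times \A^1)^{\times} = \calO(U)^{\times}$. Since
\begin{equation}\label{points}
X(U) = \{ (u,v) \in \calO(U)^{\times} \times \calO(U)^{\times} : u + v = 1 \},
\end{equation}
it follows that $X(U) = X(U \times \A^1)$.

Both $\calP(U)$ and $\calP(U \times \A^1)$ are stacks in $U$, so in comparing them we may take $U$ connected and affine. The functor $\calP(U) \to \calP(U \times \A^1)$ is bijective on automorphism groups, by the same equality of units. It is bijective on isomorphism classes, because $\Pic U \cong \Pic(U \times \A^1)$ for a regular, integral, separated Noetherian scheme $U$ \cite[II, Proposition 6.6 and Corollary 6.16]{Hartshorne}. So it is an equivalence.
\end{proof}

\section{The suspensions of $\proj^1_k - \{0,1,\infty\}$ and $\G_m$}\label{sec_suspension}

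The unreduced suspension $SY$ is the push-out of
$$\Delta^1 \times Y \longleftarrow \partial\Delta^1 \times Y \longrightarrow \partial\Delta^1 .$$
It is the homotopy push-out of $\ast \leftarrow Y \to \ast$, so $S$ defines a functor on $\Ho$, with $S(\ast) = \Delta^1 \cong \ast$. When $Y$ is pointed, the natural map $SY \to \Sigma Y$ is a sectionwise weak equivalence. Under these equivalences the simplicial suspension $\Sigma\rho$ of a morphism $\rho$ is $S\rho$. In particular, we need not assume that $\rho$ preserves base points.

We recall the definition of $\wp$ from \cite[\S 3]{W}. Write $X = \A^1 - \{0,1\}$, and let $\calN$ be the normal bundle of $\{0,1\}$ in $\A^1$, trivialized by the coordinate on $\A^1$. The purity theorem \cite[\S 3, Theorem 2.23]{MV} gives an isomorphism $\Th(\calN) \cong \A^1/X$. Together with the contractibility of $\A^1$, this gives a chain of isomorphisms
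$$\Sigma(\G_m \vee \G_m) \cong (\A^1/\G_m) \vee (\A^1/\G_m) \cong \Th(\calN) \cong \A^1/X \cong SX \cong \Sigma X,$$
whose composite is $\wp$. Thus $\wp$ is invertible by construction.

The next proof is the familiar description of line bundles on $\proj^1$ by transition functions.

\begin{lm}\label{noncontractible}
The identity of $S\G_m$ does not factor through $\ast$ in $\Ho$.
\end{lm}

\begin{proof}
The presheaf $S\G_m$ is cofibrant, since it is obtained from $\partial\Delta^1$ by a push-out of the projective cofibration $\partial\Delta^1 \times \G_m \to \Delta^1 \times \G_m$. By Proposition \ref{fibrant}, we may therefore compute $[S\G_m, \calP]$ with maps and simplicial homotopies.

A map $S\G_m \to \calP$ consists of two line bundles $L_0, L_1$ on $\Spec k$ and an isomorphism $\phi$ between their pullbacks to $\G_m$. A homotopy from $(L_0,L_1,\phi)$ to $(L_0',L_1',\phi')$ is a pair of isomorphisms $L_i \to L_i'$ carrying $\phi$ to $\phi'$. A choice of bases for $L_0$ and $L_1$ turns $\phi$ into a unit of $k[t,t^{-1}]$, and changing the bases multiplies this unit by an element of $k^{\times}$. Hence, by \eqref{units},
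$$[S\G_m, \calP] \cong k[t,t^{-1}]^{\times}/k^{\times} \cong \Z .$$
If the identity of $S\G_m$ factored through $\ast$, this set would be a retract of $[\ast, \calP] = \Pic(\Spec k)$, which has one element.
\end{proof}

\section{Desuspending $\wp$}\label{sec_desuspending}

It remains to determine the maps from one summand of $\G_m \vee \G_m$ to $X$.

\begin{lm}\label{constant}
Every morphism $\G_m \to X$ in $\Ho$ factors through $\ast$.
\end{lm}

\begin{proof}
Since $\G_m$ is representable and $X$ is fibrant and simplicially discrete, $[\G_m, X] = X(\G_m)$. By \eqref{units} and \eqref{points}, an element of this set is a solution of
$$a t^m + b t^n = 1, \qquad a, b \in k^{\times}, \quad m, n \in \Z .$$
If $m \neq n$, the left side has two nonzero terms while the right side has one. So $m = n$, and $(a+b)t^m = 1$ forces $m = 0$. The solution thus comes from $X(k)$.
\end{proof}

\begin{tm}\label{main}
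Let $k$ be any field, and let $\rho: \G_m \vee \G_m \to X$ be a morphism in $\Ho$. Then $S\rho$ has no left inverse. In particular, $\Sigma\rho \neq \wp$ for every choice of base point.
\end{tm}

\begin{proof}
Let $i: \G_m \to \G_m \vee \G_m$ include the first summand, and let $c: \G_m \vee \G_m \to \G_m$ collapse the second, so that $c \circ i = \id$. If $\sigma$ were a left inverse of $S\rho$, we would have
$$\id_{S\G_m} = Sc \circ Si = Sc \circ \sigma \circ S(\rho \circ i).$$
By Lemma \ref{constant}, $S(\rho \circ i)$ factors through $S(\ast) \cong \ast$. Then so does $\id_{S\G_m}$, contrary to Lemma \ref{noncontractible}. The last assertion follows because $\wp$ is an isomorphism.
\end{proof}

\end{document}
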